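\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\normalfont(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\DB}{\underline\Omega}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\sD}{\mathscr D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Ss}{SS}

\title{Milnor Numbers and Analytic Triviality for Higher Du Bois Singularities}
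\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex algebraic variety whose Du Bois complexes have no higher cohomology. We show that the Betti numbers of the Milnor fiber of an isolated critical point on $X$ are computed by the Koszul complex of $df$ on the sheaves $\sH^0\DB_X^p$. If $X$ also has rational Gorenstein singularities, Milnor's formula holds with the usual Jacobian algebra, the logarithmic characteristic variety is Cohen--Macaulay, and $X$ has finitely many analytic types of singularities. A deformation of such a singularity without vanishing cycles is analytically trivial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Critical Points on Singular Varieties}
Let $X$ be a complex variety of dimension $n\ge1$ with tangent sheaf $T_X$, and let $f:(X,x)\to(\C,0)$ be a holomorphic germ with Milnor fiber $F$. The \emph{Jacobian ideal} of $f$ is
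$$T_X(f):=\{\xi(f):\xi\in T_{X,x}\}\subset\sO_{X,x}.$$
We say that $f$ has an \emph{isolated critical point} if its Milnor fibers at the points of $f^{-1}(0)\setminus\{x\}$ near $x$ are $\Q$-acyclic. This includes isolated critical points in the stratified sense. If $F$ is $\Q$-acyclic as well, we say that $f$ has \emph{no vanishing cycles} near $x$.

For $X$ smooth, an isolated critical point satisfies Milnor's formula
\begin{equation}\label{eq:milnor}
\dim\widetilde H^{n-1}(F,\Q)=\dim_\C\sO_{X,x}/T_X(f).
\end{equation}
In particular, a function with no vanishing cycles is a coordinate. On a singular variety both statements fail, and the right side of \eqref{eq:milnor} can be infinite when the left side is zero. This leads to two questions:
\begin{enumerate}
\item On which varieties do differential forms compute the Betti numbers of Milnor fibers?
\item For which singularities is a family with no vanishing cycles analytically trivial?
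\end{enumerate}

\subsection{Milnor's Formula for Weakly $m$-Du Bois Singularities}
Let $\DB_X^p$ be the $p^{th}$ graded piece of the Du Bois complex, and put $\Omega^p_{X,h}:=\sH^0\DB_X^p$. Following \cite{Tighe}, we call $X$ \emph{weakly $m$-Du Bois} if $\sH^j\DB_X^p=0$ for $j>0$ and $p\le m$; this is the pre-$m$-Du Bois condition of \cite{SVV}. Tighe studies what this condition implies for the extension of forms to a resolution. We show that it links forms to the topology of functions on $X$. Together with holomorphic extension, it produces vector fields.

Most of our results use only the vanishing
\begin{equation}\label{D}\tag{D}
\sH^j\DB_X^{\,n-1-j}=0\qquad\text{for all }j\ge1,
\end{equation}
which holds if $X$ is weakly $(n-2)$-Du Bois.

\begin{theorem}\label{thm:milnor}
Let $X$ be a complex variety of dimension $n$, let $\pi:\widetilde X\to X$ be a resolution, and let $f:(X,x)\to(\C,0)$ have an isolated critical point with Milnor fiber $F$.
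\begin{enumerate}
\item If $X$ satisfies \eqref{D}, then
$$\dim\widetilde H^{n-1}(F,\Q)=\dim_\C\big(\pi_*\omega_{\widetilde X}/df\wedge\Omega^{n-1}_{X,h}\big)_x.$$
\item If $X$ satisfies \eqref{D} and has rational Gorenstein singularities, then \eqref{eq:milnor} holds.
\item If $X$ is weakly $n$-Du Bois, then for every $p$
$$\dim\widetilde H^{p-1}(F,\Q)=\dim_\C\sH^p(\Omega^\bullet_{X,h},df\wedge)_x.$$
\end{enumerate}
\end{theorem}

The singularities of $X$ need not be isolated, and $X$ need not be a complete intersection or a rational homology manifold. For instance, part (iii) applies on every normal toric variety, with no non-degeneracy assumption on $f$.

\subsection{Analytic Triviality}
Let $T_X(x)$ be the space of values at $x$ of local vector fields on $X$, and set
$$X_k:=\{x\in X:\dim T_X(x)=k\}.$$

\begin{theorem}\label{thm:trivial}
Let $X$ be a complex variety with rational Gorenstein singularities which satisfies \eqref{D}.
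\begin{enumerate}
\item A germ $f:(X,x)\to(\C,0)$ has no vanishing cycles near $x$ if and only if there is an analytic isomorphism $(X,x)\cong(f^{-1}(0),x)\times(\C,0)$ under which $f$ is the second projection.
\item Each non-empty $X_k$ is smooth of dimension $k$, and $X$ is locally analytically a product along $X_k$. In particular, the germs $(X,x)$ fall into finitely many analytic isomorphism classes.
\item In any local embedding into a smooth variety, the micro-support of $\Q_X$ is the union of the conormal bundles of the $X_k$.
\end{enumerate}
\end{theorem}

Part (ii) says that $X$ is holonomic in the sense of K.~Saito \cite{KSaito}. It is an analogue of Kaledin's stratification of symplectic varieties \cite{Kaledin}. Here no Poisson structure or group action is given, and the vector fields come from Hodge theory.

\subsection{Deformations without Vanishing Cycles}
For deformations, it is enough to assume that one sheaf vanishes on the special fiber.

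\begin{theorem}\label{thm:deformation}
Let $f:\mathcal X\to C$ be a flat morphism from a variety to a smooth curve. Suppose that the fiber $X$ through a point $x$ has dimension $n$, has rational Gorenstein singularities, and satisfies $\sH^1\DB_X^{n-1}=0$.
\begin{enumerate}
\item If $f$ has no vanishing cycles near $x$, then the family is analytically trivial near $x$.
\item If $x$ is an isolated singular point of $X$ and $f$ is a smoothing, then its Milnor fiber satisfies $H^n(F,\Q)\neq0$.
\end{enumerate}
\end{theorem}

For $n=2$, the singularities in question are the ADE singularities, and both statements are classical.

\subsection{Vector Fields and Hodge Modules}
All three theorems come from the Hodge filtration on the constant sheaf. Embed $X$ locally into a smooth variety $Y$ with coordinates $y_1,\dots,y_d$, and let $\sS=\mathrm{Sym}\,T_Y$. Let $\mathcal P_X$ be the filtered right $\sD_Y$-module underlying the top perverse cohomology of $\Q_X[n]$. The \emph{logarithmic characteristic variety} $\LC(X)\subset T^*Y$ is the subscheme defined by the ideal of $X$ and the symbols of the vector fields tangent to $X$.

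\begin{theorem}\label{thm:structure}
If $X$ satisfies \eqref{D}, there is an exact sequence of $\sS$-modules
$$\Omega^{n-1}_{X,h}\otimes\sS\xrightarrow{\ \alpha\,\mapsto\,\sum_i(dy_i\wedge\alpha)\otimes\partial_i\ }\pi_*\omega_{\widetilde X}\otimes\sS\longrightarrow\gr^F\mathcal P_X\longrightarrow0.$$
If $X$ also has rational Gorenstein singularities, then $\gr^F\mathcal P_X\cong\omega_X\otimes\sO_{\LC(X)}$, and $\LC(X)$ is Cohen--Macaulay of dimension $d$.
\end{theorem}

The idea is that the sheaves $\sH^q\DB_X^p$ with $p+q=n$ are the generators of $\gr^F\mathcal P_X$, while those with $p+q=n-1$ supply its relations. Condition \eqref{D} makes all relations linear. When $\omega_X$ is invertible and forms extend, a linear relation is a vector field.

\subsection{Earlier Work}
Bruce--Roberts \cite{BR} study the right side of \eqref{eq:milnor} and its relation to the Cohen--Macaulay property of logarithmic characteristic varieties. On an isolated complete intersection singularity, the two sides of \eqref{eq:milnor} differ by $\mu(X)-\tau(X)$; see \cite{BR} for the weighted homogeneous case and \cite{LNOT} in general. For finite quotients, the relevant formula is Wall's equivariant theorem \cite{Wall}. For arbitrary isolated singularities, Ebeling--Gusein-Zade--Seade \cite{EGS} compare the Euler characteristic of the Koszul complex of K\"ahler forms with a topological index.

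Two ideas in our proofs are borrowed. Reading off generators of a Hodge filtration from the graded de Rham complex is the method of Musta\c t\u a--Olano--Popa \cite{MOP}. Restricting $\gr^F$ to the graph of a one-form appears in work of Sabbah \cite{Sab99} and Popa--Schnell \cite{PS}.

For isolated singularities, $\sH^1\DB_X^{n-1}$ is studied as a space of first-order deformations by Namikawa--Steenbrink \cite{NS} and Friedman--Laza \cite{FL}. Theorem \ref{thm:deformation} is a counterpart for actual families, under a topological hypothesis. Base change for Du Bois complexes in families is treated in \cite{Ning} and \cite{Dirks}.

\subsection{Limits of the Results}
The examples in \S\ref{sec:examples} show that none of the three hypotheses of Theorem \ref{thm:trivial} can be dropped. Condition \eqref{D} is restrictive for complete intersections, so the results are mainly of interest outside that class. We do not settle whether an arbitrary isolated Gorenstein singularity of dimension at least three can have a smoothing with $\Q$-acyclic Milnor fiber. Theorem \ref{thm:deformation} excludes this for rational singularities only when $\sH^1\DB_X^{n-1}=0$.

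\section{The Du Bois Complex}

\subsection{Notation}
Varieties are reduced and irreducible. We write $U$ for the regular locus of $X$, and $\Omega_X^{[p]}$ for the sheaf of reflexive $p$-forms when $X$ is normal. The proofs are local, so we fix a closed embedding $X\subset Y$ into a smooth variety with \'etale coordinates $y_1,\dots,y_d$. Unadorned tensor products are over $\sO_Y$. When a holomorphic germ is involved, coherent sheaves are replaced by their analytifications.

\subsection{The Du Bois Complex}
We use the following properties.

\begin{theorem}\label{thm:DB}
Let $X$ be a complex variety of dimension $n$.
\begin{enumerate}
\item \cite{DuBois} The complex $\DB^p_X$ has coherent cohomology in non-negative degrees, restricts to $\Omega^p_U$ on $U$, and is zero unless $0\le p\le n$. Moreover $\DB_X^n\cong\pi_*\omega_{\widetilde X}$.
\item \cite{DuBois} In the analytic topology there is a spectral sequence of sheaves
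$$E_1^{p,q}=\sH^q\DB_X^p\Longrightarrow\sH^{p+q}(\C_X).$$
\item \cite[Expos\'e V]{GNPP} We have $\sH^q\DB_X^p=0$ for $p+q>n$.
\item \cite{HJ} The sheaf $\Omega^p_{X,h}$ is the sheaf of $h$-differentials. It is torsion-free, and $\Omega^\bullet_{X,h}$ is stable under wedging with K\"ahler forms.
\item \cite[Corollaries 1.8 and 1.12]{KS} If $X$ has rational singularities, then $\Omega^p_{X,h}=\pi_*\Omega^p_{\widetilde X}=\Omega_X^{[p]}$ for all $p$.
\end{enumerate}
\end{theorem}

\subsection{Weakly $m$-Du Bois Singularities}
The following varieties are weakly $m$-Du Bois for every $m$:
\begin{itemize}
\item varieties with quotient singularities \cite{DuBois} and normal toric varieties \cite[Expos\'e V]{GNPP};
\item affine cones over smooth projective varieties satisfying Bott vanishing \cite[Corollary 7.6]{SVV};
\item normal isolated singularities with a finite contracting endomorphism \cite{KWY}.
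\end{itemize}
Every Du Bois surface satisfies \eqref{D}. In general, \eqref{D} forces vanishing on the next antidiagonal.

\begin{lemma}\label{lem:next}
If $X$ satisfies \eqref{D}, then $\sH^i\DB_X^{n-i}=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Consider the term $E_1^{n-i,i}$ of the spectral sequence in Theorem \ref{thm:DB}(ii). The differentials leaving it land in total degree $n+1$, so they vanish by Theorem \ref{thm:DB}(iii). The differential $d_r$ entering it starts from a subquotient of $\sH^{i+r-1}\DB_X^{n-i-r}$, which is zero by \eqref{D}. Thus $E_1^{n-i,i}=E_\infty^{n-i,i}$ is a subquotient of $\sH^n(\C_X)=0$.
\end{proof}

\section{Hodge Modules and Vanishing Cycles}

\subsection{Mixed Hodge Modules}\label{sec:MHM}
We work with right $\sD_Y$-modules. For a mixed Hodge module $M$ with underlying filtered module $(\mathcal M,F)$, the sheaf $\gr^F\mathcal M$ is a coherent graded $\sS$-module, bounded below. We also regard it as a sheaf on $T^*Y$. The graded de Rham complex is
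$$\gr^F_k\DR(M)=\Big[\gr^F_{k-d}\mathcal M\otimes\textstyle\bigwedge^dT_Y\to\cdots\to\gr^F_{k-1}\mathcal M\otimes T_Y\to\gr^F_k\mathcal M\Big],$$
placed in degrees $-d,\dots,0$. The sum of these complexes is the Koszul complex of $\partial_1,\dots,\partial_d$ acting on $\gr^F\mathcal M$. Hence
\begin{equation}\label{eq:tor}
\sH^{-j}\gr^F_k\DR(M)=\Tor_j^\sS(\gr^F\mathcal M,\sO_Y)_k.
\end{equation}

\begin{theorem}[Saito]\label{thm:saito}
\leavevmode
\begin{enumerate}
\item \cite{Sai88,Sai90} The functor $M\mapsto\gr^F\mathcal M$ is exact. Thus $\gr_k^F\DR$ extends to a triangulated functor on $D^b\mathrm{MHM}(Y)$, which sends $D^{\le0}$ to $D^{\le0}$.
\item \cite[Lemme 5.1.13]{Sai88} If $M\ne0$, then $\gr^F\mathcal M$ is Cohen--Macaulay of pure dimension $d$. The graded module of the dual of $M$ is locally isomorphic to $\mathscr Ext^d_\sS(\gr^F\mathcal M,\sS)$, up to a shift of grading and the sign of the action of $T_Y$.
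\item \cite[Lemma 2.25]{Sai90} Let $i:H=\{t=0\}\hookrightarrow Y$ be a smooth hypersurface which is non-characteristic for $\mathcal M$. Then $M_H:=i^*M[-1]$ is a mixed Hodge module, and
$$\gr^F_k\mathcal M_H\cong\gr^F_{k-1}\mathcal M/t\cdot\gr^F_{k-1}\mathcal M,$$
compatibly with the action of vector fields tangent to $H$.
\end{enumerate}
\end{theorem}

\subsection{The Constant Hodge Module}
Let $M_X=\Q_X^H[n]\in D^b\mathrm{MHM}(Y)$, and let $P_X^k=H^k(M_X)$. We have $P_X^k=0$ for $k>0$ \cite[\S4.5]{Sai90}. We put $P_X=P_X^0$ and grade $G(X):=\gr^F\mathcal P_X$ by
$$G(X)_i=\gr^F_{i-n}\mathcal P_X.$$
By \cite[Theorem 4.2]{Sai00}, there are isomorphisms
\begin{equation}\label{eq:comparison}
\gr^F_{-p}\DR(M_X)\cong\DB_X^p[n-p],
\end{equation}
compatible with restriction to open subsets.

Near a point of $U$ we have $M_X=P_X$ and
\begin{equation}\label{eq:smooth}
G(X)=\omega_U\otimes\mathrm{Sym}(T_Y|_U/T_U).
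\end{equation}
There, up to sign, \eqref{eq:comparison} is given by the inclusion
\begin{equation}\label{eq:inclusion}
\Omega_U^p=\omega_U\otimes\textstyle\bigwedge^{n-p}T_U\hookrightarrow G(X)_0\otimes\bigwedge^{n-p}T_Y.
\end{equation}

\subsection{Vanishing Cycles}
We write $\phi_f$ for the vanishing cycle functor, shifted so that it is exact for the perverse $t$-structure. With this convention,
\begin{equation}\label{eq:stalk}
\sH^k(\phi_f\Q_X[n])_x=\widetilde H^{n+k-1}(F,\Q).
\end{equation}
We apply $\phi_f$ and the micro-support $\Ss$ to Hodge modules through their perverse sheaves. The support of $\gr^F\mathcal M$ is $\Ss(M)$, and its cycle is the characteristic cycle of $M$.

\begin{theorem}\label{thm:vanishing}
Let $f:(Y,x)\to(\C,0)$ be a holomorphic germ.
\begin{enumerate}
\item \cite[Theorem 3.4 and Remark 3.5]{Massey} For a constructible complex $K$, the support of $\phi_fK$ agrees near $x$ with $\{y:df(y)\in\Ss(K)\}$.
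\item \cite{Ginsburg,Sab85} If $K$ is perverse and this set is contained in $\{x\}$, then $(\phi_fK)_x$ is concentrated in degree $0$. Its dimension is the intersection multiplicity of the graph of $df$ with the characteristic cycle of $K$.
\end{enumerate}
\end{theorem}

\section{The Hodge Filtration on the Constant Sheaf}

\subsection{Generators and Relations}
The first step holds for every variety.

\begin{lemma}\label{lem:generators}
Let $G=G(X)$. For every $i$, there are an isomorphism and a surjection
$$\sH^i\DB_X^{n-i}\xrightarrow{\sim}(G/T_Y\cdot G)_i,\qquad \sH^{i-1}\DB_X^{n-i}\twoheadrightarrow\Tor_1^\sS(G,\sO_Y)_i.$$
The second map is an isomorphism if $\Q_X[n]$ is perverse. Moreover, $G_i=0$ for $i<0$, and $G_0=\pi_*\omega_{\widetilde X}$.
\end{lemma}

\begin{proof}
Apply $\gr^F_{i-n}\DR$ to the triangle
$$\tau_{<0}M_X\to M_X\to P_X\xrightarrow{+1}.$$
By Theorem \ref{thm:saito}(i), the first term gives a complex with cohomology in degrees at most $-1$. The second arrow is therefore an isomorphism on $\sH^0$ and a surjection on $\sH^{-1}$. Formulas \eqref{eq:tor} and \eqref{eq:comparison} identify these with the maps in the statement. If $\Q_X[n]$ is perverse, then $\tau_{<0}M_X=0$.

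The first map shows that $G$ has no generators of negative degree. Since $G$ is bounded below, it vanishes in negative degrees, and $G_0=\sH^0\DB_X^n=\pi_*\omega_{\widetilde X}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
Let $G=G(X)$. By Lemmas \ref{lem:next} and \ref{lem:generators}, $G$ is generated by $G_0$. We obtain an exact sequence of graded $\sS$-modules
$$0\to R\to G_0\otimes\sS\to G\to0.$$
Since $\sS$ is flat over $\sO_Y$, we have $\Tor_1^\sS(G_0\otimes\sS,\sO_Y)=0$. The map $G_0\otimes\sS\to G$ is an isomorphism modulo $T_Y$, so
\begin{equation}\label{eq:relations}
R/T_Y\cdot R\cong\Tor_1^\sS(G,\sO_Y).
\end{equation}
For $i\ge2$, the degree $i$ part of the right side is a quotient of $\sH^{i-1}\DB_X^{n-i}$, which vanishes by \eqref{D}. Hence $R$ is generated by $R_1$.

By Lemma \ref{lem:generators}, $R_1$ is the image of a map
$$\Omega^{n-1}_{X,h}\to G_0\otimes T_Y=\pi_*\omega_{\widetilde X}\otimes T_Y.$$
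On $U$, this map is \eqref{eq:inclusion}, which sends $\alpha$ to $\pm\sum_i(dy_i\wedge\alpha)\otimes\partial_i$. The target is torsion-free on $X$, so the same formula holds everywhere. This proves the first statement.

Now suppose that $X$ has rational Gorenstein singularities, and let $\sigma$ be a local generator of $\omega_X$. By Theorem \ref{thm:DB}(v), $G_0=\sO_X\sigma$ and $\Omega^{n-1}_{X,h}=\Omega_X^{[n-1]}$. Contraction with $\sigma$ gives an isomorphism $T_X\cong\Omega_X^{[n-1]}$, because both sheaves are reflexive. It satisfies
\begin{equation}\label{eq:contraction}
dg\wedge\iota_\xi\sigma=\xi(g)\,\sigma
\end{equation}
for every function $g$. The relation defined by $\iota_\xi\sigma$ is therefore $\sigma\otimes\sum_i\xi(y_i)\partial_i$, which is $\sigma$ times the symbol of $\xi$. Thus $G\cong\omega_X\otimes\sO_{\LC(X)}$. By Theorem \ref{thm:saito}(ii), $\LC(X)$ is Cohen--Macaulay of dimension $d$. \qed

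\medskip
If $\Q_X[n]$ is perverse, then \eqref{D} is also necessary for the presentation in Theorem \ref{thm:structure}. Indeed, in that case \eqref{eq:relations} and Lemma \ref{lem:generators} identify $\sH^{i-1}\DB_X^{n-i}$ with the new relations in degree $i$.

\subsection{Equations for the $\sD$-module}
The presentation lifts to $\mathcal P_X$. The resulting module is a variant of those attached to Lie algebras of vector fields by Etingof--Schedler \cite{ES}.

\begin{corollary}\label{cor:Dmodule}
Let $X$ have rational Gorenstein singularities and satisfy \eqref{D}, and let $\sigma$ generate $\omega_X$. For a vector field $\xi$ on $Y$ tangent to $X$, choose $a_\xi\in\sO_Y$ with $L_\xi\sigma=a_\xi\sigma$. Then $\mathcal P_X$ is the quotient of $\sD_Y$ by the right ideal generated by the ideal of $X$ and the operators $\xi+a_\xi$. Its Hodge filtration is the shifted order filtration.

If $X$ is moreover a rational homology manifold, then $\LC(X)$ is Gorenstein.
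\end{corollary}

\begin{proof}
Let $\mathcal Q$ be the quotient in the statement. The element $\sigma\cdot(\xi+a_\xi)$ has image zero in $G_1$, so it lies in $F_{-n}\mathcal P_X=\omega_X$. It vanishes on $U$, where $\sigma\cdot\xi=-L_\xi\sigma$, and hence everywhere. We get a filtered map $\mathcal Q\to\mathcal P_X$ with $1\mapsto\sigma$. The composite $\sO_{\LC(X)}\twoheadrightarrow\gr\mathcal Q\to G$ is an isomorphism. So $\gr\mathcal Q\cong G$, and $\mathcal Q\to\mathcal P_X$ is a filtered isomorphism.

If $X$ is a rational homology manifold, then $P_X$ is the intersection Hodge module, which is self-dual up to a Tate twist. By Theorem \ref{thm:saito}(ii), the dualizing sheaf of the Cohen--Macaulay scheme $\LC(X)$ is then locally isomorphic to $\sO_{\LC(X)}$.
\end{proof}

\section{Milnor's Formula for Weakly $m$-Du Bois Singularities}

\subsection{Restriction to the Graph of $df$}
Let $f:(X,x)\to(\C,0)$ have an isolated critical point, and extend $f$ to a germ on $Y$. The structure sheaf of the graph of $df$ is
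$$\sO_f=\sS/(\partial_1-\partial_1f,\dots,\partial_d-\partial_df).$$

\begin{lemma}\label{lem:graph}
For every $k$, we have $\Tor_j^\sS(\gr^F\mathcal P_X^k,\sO_f)_x=0$ for $j>0$, and
$$\dim_\C(\gr^F\mathcal P_X^k\otimes_\sS\sO_f)_x=\dim\widetilde H^{n+k-1}(F,\Q).$$
\end{lemma}

\begin{proof}
Near $x$, the complex $\phi_f\Q_X[n]$ is supported at $x$. Since $\phi_f$ is $t$-exact, $\phi_fP_X^k$ is supported at $x$ too, and its stalk is $\widetilde H^{n+k-1}(F,\Q)$ by \eqref{eq:stalk}.

By Theorem \ref{thm:vanishing}(i), the graph of $df$ meets the support of $\gr^F\mathcal P_X^k$ at most in the point $df(x)$. If they do not meet, all terms in the statement vanish. Otherwise, the $d$ equations of the graph form a system of parameters for a Cohen--Macaulay module of dimension $d$. They are thus a regular sequence, and the higher $\Tor$ sheaves vanish. The length of the tensor product is then the intersection multiplicity in Theorem \ref{thm:vanishing}(ii).
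\end{proof}

\subsection{Proof of Theorem \ref{thm:milnor}}
Tensoring the presentation of Theorem \ref{thm:structure} with $\sO_f$ replaces $\partial_i$ by $\partial_if$. Hence
$$\gr^F\mathcal P_X\otimes_\sS\sO_f\cong\pi_*\omega_{\widetilde X}/df\wedge\Omega^{n-1}_{X,h}.$$
Lemma \ref{lem:graph} with $k=0$ gives (i), and \eqref{eq:contraction} then gives (ii).

For (iii), represent $M_X$ by a bounded complex of mixed Hodge modules. Applying $\gr^F$ gives a complex $\mathcal G$ of graded $\sS$-modules with $\sH^k\mathcal G=\gr^F\mathcal P_X^k$. Let $K$ be the total Koszul complex of the elements $\partial_i-\partial_if$ acting on $\mathcal G$. We compute its cohomology in two ways.

First, $K$ represents $\mathcal G\otimes^{\mathbf L}_\sS\sO_f$. Lemma \ref{lem:graph} shows that the associated $\Tor$ spectral sequence degenerates at $x$, and that
\begin{equation}\label{eq:K}
\dim_\C(\sH^kK)_x=\dim\widetilde H^{n+k-1}(F,\Q).
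\end{equation}

Second, as a graded sheaf $K=\bigoplus_a\gr^F_a\DR(M_X)$. Its differential is the sum of the differentials of these complexes and, up to sign, contraction with $df$. This contraction lowers $a$ by one. The partial sums $\bigoplus_{a\le b}$ are therefore subcomplexes. They form an exhaustive filtration which is bounded below, so its spectral sequence converges.

By \eqref{eq:comparison}, the cohomology of the piece $a=-p$ in degree $k$ is $\sH^{k+n-p}\DB_X^p$. As $X$ is weakly $n$-Du Bois, this equals $\Omega^p_{X,h}$ for $k=p-n$ and vanishes otherwise. The spectral sequence thus reduces to a single complex
$$\Omega^0_{X,h}\xrightarrow{\delta}\Omega^1_{X,h}\xrightarrow{\delta}\cdots\xrightarrow{\delta}\Omega^n_{X,h},$$
whose cohomology in position $p$ is $\sH^{p-n}K$.

It remains to identify $\delta$. Over $U$ we may replace $\mathcal G$ by the module \eqref{eq:smooth}. The sheaves \eqref{eq:inclusion} then form a subcomplex of $K$ on which the differential is contraction with $df$. Under $\omega_U\otimes\bigwedge^{n-p}T_U=\Omega^p_U$, this is $\pm df\wedge$. Since each $\Omega^p_{X,h}$ is torsion-free, $\delta=\pm df\wedge$ on all of $X$. Comparing with \eqref{eq:K} proves (iii). \qed

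\begin{corollary}
In the situation of Theorem \ref{thm:milnor}(ii), the dimension of the Jacobian algebra $\sO_{X,x}/T_X(f)$ depends only on the homotopy type of the Milnor fiber and on $n$. If $X$ is a rational homology manifold, this algebra is zero or Gorenstein.
\end{corollary}

\begin{proof}
The first claim is \eqref{eq:milnor}. For the second, the proof of Lemma \ref{lem:graph} exhibits a non-zero Jacobian algebra as the quotient of a local ring of $\LC(X)$ by a regular sequence. Now apply Corollary \ref{cor:Dmodule}.
\end{proof}

\section{Analytic Triviality for Weakly $m$-Du Bois Singularities}

\subsection{Proof of Theorem \ref{thm:trivial}}
We use the following standard fact; see \cite{Rossi}. Suppose that $\xi$ is a vector field on $(X,x)$ with $\xi(f)(x)\ne0$. Then the flow of $\xi/\xi(f)$ identifies $(X,x)$ with $(f^{-1}(0),x)\times(\C,0)$, and $f$ becomes the second projection.

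(i) A projection has no vanishing cycles. Conversely, suppose that $\phi_f\Q_X=0$ near $x$. Then $\phi_fP_X=0$ near $x$, and Theorems \ref{thm:vanishing}(i) and \ref{thm:structure} give
$$df(x)\notin\Ss(P_X)=\LC(X).$$
By the definition of $\LC(X)$, some vector field $\xi$ on $X$ satisfies $\xi(f)(x)\ne0$. Its flow gives the product decomposition.

(ii) The sets $X_k$ are locally closed and algebraic. The fiber of $\LC(X)$ over $x\in X_k$ is the annihilator of $T_X(x)$, which has dimension $d-k$. Since $\dim\LC(X)=d$, we get $\dim X_k\le k$.

Fix $x\in X_k$. Applying the fact above $k$ times gives $(X,x)\cong(\C^k,0)\times(X',x')$. Under this isomorphism $X_k=\C^k\times Z$, where $Z\ni x'$ is the common zero set of the vector fields on $X'$. The bound $\dim X_k\le k$ forces $x'$ to be isolated in $Z$. Hence $X_k$ is smooth of dimension $k$ at $x$, with tangent space $T_X(x)$, and $X$ is a product along it. The analytic type of $(X,x)$ is therefore constant on each of the finitely many connected components of the $X_k$.

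(iii) By (ii), $\LC(X)$ is, as a set, the union of the conormal bundles of the $X_k$. By (i) and Theorem \ref{thm:vanishing}(i), a covector $df(x)$ lies outside $\Ss(\Q_X)$ exactly when $\xi(f)(x)\ne0$ for some vector field $\xi$ on $X$. So $\Ss(\Q_X)=\LC(X)$. \qed

\subsection{Proof of Theorem \ref{thm:deformation}}
After shrinking around $x$, the total space $\mathcal X$ is Gorenstein and has rational singularities \cite{Elkik}. Using the graph of $f$, embed $\mathcal X$ into $Y\times C$ with $Y$ smooth. Let $t$ be a coordinate on $C$ vanishing at $f(x)$, and let $i:H=\{t=0\}\hookrightarrow Y\times C$ be the inclusion.

We prove that the family is trivial near $x$ whenever
\begin{equation}\label{eq:top}
\phi_tP_{\mathcal X}=0\quad\text{near }x.
\end{equation}
This implies (i), since $\phi_t$ is $t$-exact. It also implies (ii). In that case $\phi_tP_{\mathcal X}$ is supported at $x$ with stalk $H^n(F,\Q)$, and a smoothing of a singular point is not trivial.

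Assume \eqref{eq:top}. By Theorem \ref{thm:vanishing}(i), $H$ is non-characteristic for $\mathcal P_{\mathcal X}$ near $x$. So $P_H:=i^*P_{\mathcal X}[-1]$ is a mixed Hodge module. We have $i^*M_{\mathcal X}[-1]=M_X$, and hence a triangle
$$i^*(\tau_{<0}M_{\mathcal X})[-1]\to M_X\to P_H\xrightarrow{+1}.$$
The functor $i^*$ is right $t$-exact, so the first term lies in $D^{\le0}$. It follows that $P_X\to P_H$ is surjective. Put $G=G(\mathcal X)$. By Theorem \ref{thm:saito}(i) and (iii), we obtain a surjection of graded $\mathrm{Sym}\,T_Y$-modules
$$G(X)\twoheadrightarrow G/tG.$$

Since $\sH^1\DB_X^{n-1}=0$, Lemma \ref{lem:generators} gives $G(X)_1=T_Y\cdot G(X)_0$. Writing $T_{\mathrm{rel}}$ for the relative tangent sheaf of $Y\times C\to C$, we deduce that
$$G_1=T_{\mathrm{rel}}\cdot G_0+tG_1.$$
The sheaf $G_1$ is coherent, so $G_1=T_{\mathrm{rel}}\cdot G_0$ near $x$ by Nakayama's lemma.

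Now $G_0=\omega_{\mathcal X}$ is generated by a single section $\sigma$. There is therefore a section $\eta$ of $T_{\mathrm{rel}}$ with $\partial_t\cdot\sigma=\eta\cdot\sigma$ in $G_1$. By \eqref{eq:smooth}, the vector field $\xi=\partial_t-\eta$ is tangent to the regular locus of $\mathcal X$, and hence to $\mathcal X$. As $\xi(t)=1$, its flow trivializes the family. \qed

\subsection{Examples}\label{sec:examples}
The first three examples each fail one hypothesis of Theorem \ref{thm:trivial}. Each carries a function with no vanishing cycles which is not a projection.

\begin{example}
Let $X$ be the total space of the affine cones over a non-isotrivial family of smooth cubic surfaces, parametrized by a smooth curve. It has rational Gorenstein singularities. The map to the curve is locally topologically trivial. It is not analytically trivial at the vertices, since the tangent cones vary. Thus \eqref{D} cannot be dropped.
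\end{example}

\begin{example}
Repeat the construction with smooth plane cubics. Now $X$ is Gorenstein and log canonical, but its singularities are not rational. Let $\pi:\widetilde X\to X$ be the blow-up of the curve $\Sigma$ of vertices, with exceptional divisor $E$. On each elliptic fiber of $\pi$, the bundle $\Omega^p_{\widetilde X}(\log E)$ is an iterated extension of trivial bundles, and $\sO(-E)$ is ample. So $R^j\pi_*\Omega^p_{\widetilde X}(\log E)(-E)=0$ for $j>0$. The standard triangle
$$\mathbf R\pi_*\Omega^p_{\widetilde X}(\log E)(-E)\to\DB^p_X\to\Omega^p_\Sigma\xrightarrow{+1}$$
shows that $X$ is weakly $m$-Du Bois for all $m$. Thus ``rational'' cannot be weakened to ``Du Bois''.
\end{example}

\begin{example}
Let $X=\C^3/\pm1$ and $f=x^2+y^2+z^2$. Then $X$ has rational singularities and is weakly $m$-Du Bois for all $m$, but it is not Gorenstein. The Milnor fiber retracts to $\mathbb{RP}^2$, so $f$ has no vanishing cycles. Since the origin is an isolated singular point, $X$ is not a product there. Formula \eqref{eq:milnor} fails, while both sides of Theorem \ref{thm:milnor}(i) are zero.
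\end{example}

\begin{example}
Let $\mathcal X$ be the affine cone over $\mathrm{Gr}(2,5)$ in its Pl\"ucker embedding, and let $f$ be the linear function given by a skew form of rank four. Then $f$ is a smoothing of an isolated rational Gorenstein singularity of dimension six. Its Milnor fiber is the space of non-isotropic planes in $\C^5$. This is an affine-space bundle over $\mathrm{Sp}_4/(\mathrm{SL}_2\times\mathrm{SL}_2)$, so it has the homotopy type of $S^4$, and $H^6(F,\Q)=0$. The vanishing hypothesis is therefore needed in Theorem \ref{thm:deformation}(ii).
\end{example}

\end{document}
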